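\documentclass[amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathbb D}

\begin{document}

\title{Prescribed dropouts and strong chaos in the Lang--Kobayashi equations
at every large delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lang--Kobayashi model of a laser with optical feedback has
chaotic bursting solutions at every sufficiently large delay, with all other
parameters fixed. The linewidth enhancement factor, the feedback phase and
the pump current above threshold are arbitrary, while the feedback strength
and the ratio of photon to carrier lifetime are small. Subject to two simple
bounds, the number of spikes in each roundtrip can be prescribed freely. In
particular, the roundtrip-averaged intensity can drop out at prescribed
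times. The topological entropy lies between two positive constants that do
not depend on the delay, and the largest and instantaneous Lyapunov exponents
of the bursting solutions have positive lower bounds independent of the
delay. The proofs are analytic and concern the full delay equations. The
solutions are not claimed to attract.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study intensity dropouts and chaos in a semiconductor laser
with a distant mirror. The model is the Lang--Kobayashi (LK) system \cite{LK}
\begin{align}
E'(t)&=(1+i\alpha)N(t)E(t)+\eta e^{i\phi}E(t-\tau),\label{E}\\
N'(t)&=\ep\left[J-N(t)-(1+2N(t))|E(t)|^2\right]\label{N}
\end{align}
for the complex field $E$ and the excess carrier density $N$. Here $\alpha$
is the linewidth enhancement factor, and $\eta$, $\phi$, $\tau$ are the
strength, phase and delay of the feedback. The pump $J$ is measured from the
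threshold of the solitary laser, and $\ep$ is the photon lifetime divided by
the carrier lifetime.

Simulations and experiments show low frequency fluctuations (LFFs): fast
pulses whose envelope collapses at irregular times \cite{Sano,Fischer}.
Ruschel and Yanchuk \cite{RY} described them as chaotic bursting, in which
slow passages along the off-state $E=0$ alternate with fast excursions. Their
description rests on numerics and on a formal slow-fast analysis. It led them
to suggest that LFFs require $\ep\tau<1/\eta$, so that no such trajectory
could be followed to $\tau\to\infty$ with the other parameters fixed.

This limit is also where the main classification of delay-induced chaos
applies. Chaos is called weak if the largest Lyapunov exponent (LE) decays
like $1/\tau$, and strong if it stays positive in the limit \cite{Heil,YG}.
Both regimes were found numerically in Ref.~\onlinecite{RY}. For the
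Mackey--Glass equation, Farmer \cite{Farmer} observed numerically that the
entropy remains roughly constant as the delay grows.

Chaos has been proved for delay equations with specially designed feedback
\cite{LW} and recently, with computer assistance, for the Mackey--Glass
equation near one parameter point \cite{HLM}. Spiking in delayed laser models
has been reduced asymptotically to maps \cite{GK}. We know of no published
proof of chaos for Eqs.~\eqref{E}--\eqref{N}. Moreover, a horseshoe at one
delay gives no information on $\tau\to\infty$, and one binary choice per
roundtrip yields only an entropy of order $1/\tau$.

We construct bursting solutions with a number of choices per roundtrip that
is proportional to $\tau$. The mechanism is destructive interference. After a
spike, the field decays, regrows, and would produce a second spike. A
returning echo can cancel the regrowing field and put the laser back into the
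off-state. An echo that is not used in this way survives, attenuated, and can
be used in a later roundtrip.

Several ingredients have predecessors. The annihilation of an oscillation by
a well-timed stimulus goes back to Winfree \cite{Winfree}. Pulses circulating
in a long delay line are studied in Ref.~\onlinecite{YRSW}, and Turaev and
Zelik \cite{TZ} obtained positive space-time entropy from arrays of distant
pulses in a Ginzburg--Landau equation. We also use the entry-exit relation
\cite{DS} and boundary value problems in the manner of Shilnikov and Lin
\cite{Shil,Lin}.

Section~\ref{sec:res} states the results on dropouts, LEs and entropy.
Section~\ref{sec:proof} proves them, starting from the off-state, passing to
a single burst, and then closing the feedback loop. Section~\ref{sec:disc}
discusses their scope.

\section{Parameter values with dropouts and strong chaos}\label{sec:res}

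\subsection{Prescribed envelopes}

Let $V(n)=n-\frac12\ln(1+2n)$. For $J>0$, let $n_-\in(-1/2,0)$ be the
solution of $V(n_-)=V(J)$. A solution of the LK system is called entire if it
is defined for all $t\in\mathbb R$.

\begin{theorem}\label{T1}
For all $\alpha\in\mathbb R$ and $J>0$ there are $\eta_0,C>0$ with the
following property. For each $\eta\in(0,\eta_0]$ and each integer $K\ge3$
there is $\ep_0>0$ such that the statement below holds whenever
\begin{equation}
0<\ep\le\ep_0,\qquad \tau\ge3\ep^{-3},\qquad \phi\in\mathbb R .\label{par}
\end{equation}
Put $M=\lfloor\ep^3\tau\rfloor$, and let $(m_k)_{k\in\mathbb Z}$ be any
integers with
\begin{equation}
0\le m_k\le M/3,\qquad m_k+\dots+m_{k+K-1}\ge M/K\quad\text{for all }k.
\label{mk}
\end{equation}
Then there are a bounded entire solution of Eqs.~\eqref{E}--\eqref{N} and
times $\Theta_k$ with $|\Theta_{k+1}-\Theta_k-\tau|\le C/\ep$ such that:
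\begin{enumerate}
\item[(a)] The round $[\Theta_k,\Theta_{k+1}]$ splits into $M$ intervals. The
maximum of $\ep|E|^2$ is at least $V(J)/2$ in $m_k$ of them, and at most
$V(J)/8$ in the others.
\item[(b)] With $I_k=\tau^{-1}\int_{\Theta_k}^{\Theta_{k+1}}|E|^2dt$ and
$I_*=(J-n_-)M/(\ep\tau)$,
\[
\left|I_k/I_*-m_k/M\right|\le C\eta^{3/2}.
\]
\item[(c)] If $m_{k-r+1}=\dots=m_k=0$, then $I_k\le C\eta^{3r/2}I_*$.
\end{enumerate}
\end{theorem}

The level $I_*$ does not decay with the delay, since
$3/4\le I_*/[(J-n_-)\ep^2]\le1$. As an example, fix $r$ and take
$K=\max(r+1,5)$. Set $m_k=0$ on any collection of non-adjacent blocks of $r$
rounds, and $m_k=\lfloor M/3\rfloor\ge M/5$ elsewhere. Outside the blocks,
the mean intensity is comparable to $I_*$. In each block it falls below
$C\eta^{3r/2}I_*$. Sawtooth envelopes, with sudden dropouts and stepwise
recovery, are allowed as well. All these solutions exist for arbitrarily
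large $\ep\eta\tau$.

\subsection{Lyapunov exponents and entropy}

Let $\Psi_t$ be the LK semiflow on $C([-\tau,0],\mathbb C\times\mathbb R)$.
The largest LE of a solution is
$\lambda=\limsup_{t\to\infty}t^{-1}\ln\|D\Psi_t\|$. Its instantaneous LE
$\sigma$ is defined in the same way from the linearized equation without the
delayed term. The criterion for strong chaos in
Refs.~\onlinecite{RY,Heil} is $\sigma>0$. Let $\mathcal A$ be the set of
segments of bounded entire solutions, and let $h_{\rm top}$ be the
topological entropy of $\Psi_t$ on $\mathcal A$, per unit time.

\begin{theorem}\label{T2}
The constants in Theorem~\ref{T1} can be chosen so that, under \eqref{par},
the set $\mathcal A$ is compact and
\[
\ep^3/6\le h_{\rm top}\le C .
\]
The solutions constructed for Theorem~\ref{T1} satisfy
$\lambda\ge\ep^{3/2}/4$ and $\sigma\ge J/2$.
\end{theorem}

None of these bounds involves $\tau$ or $\phi$. The upper bound is a routine
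counting argument; see Ref.~\onlinecite{Anik} for general methods of bounding
expansion rates in delay equations. The lower bounds are the new part.

\section{Construction of chaotic bursting}\label{sec:proof}

Write $z=1+i\alpha$, $A=\sqrt\ep\,E$ and $X=(A,N)$. This rescaling changes
neither LEs nor entropy. We first study the driven laser
\begin{equation}
A'=zNA+F(t),\qquad N'=\ep(J-N)-(1+2N)|A|^2,\label{dr}
\end{equation}
with continuous $F$. The LK system corresponds to
$F(t)=\eta e^{i\phi}A(t-\tau)$. The strip $-1/2\le N\le J$ is forward
invariant.

The slow flow along $A=0$ starting from $n_-$ is
$\bar n(\tilde t)=J-(J-n_-)e^{-\tilde t}$, where $\tilde t=\ep t$. Define
$T_0>0$ by $\int_0^{T_0}\bar n\,d\tilde t=0$, and put
$n_+=\bar n(T_0)\in(0,J)$. We use the notation
\[
\mu=\frac{n_++J}{2},\qquad \Lambda=\ep^{-1/3},\qquad L=\ep^{-3},\qquad
\theta=\exp(-\ep^{-3/2}),\qquad r_*=10K^2 .
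\]
The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on
$\alpha$ and $J$. We take first $\eta$ and then $\ep$ small. The symbol
$o(1)$ refers to $\ep\to0$ with $\alpha,J,\eta,K$ fixed, and is uniform in
all other quantities. A quantity is \emph{negligible} if, in the same sense,
it tends to zero faster than every power of $\ep$. On a given interval,
$\|A\|=\|A\|_2+\|A\|_\infty$. The symbol $\Delta$ denotes the difference
between two sets of data or between the corresponding solutions.

\subsection{Solutions close to the off-state}

The off-state repels when $N>0$. We therefore prescribe the field at the
final time.

\begin{lemma}\label{L1}
There is $d_0>0$, independent of $\ep$ and of the interval $[a,b]$, with the
following property. If $n\in[n_+/2,J]$ and $d=\|F\|_2+|\zeta|\le d_0$, then
Eq.~\eqref{dr} has a unique solution with $N(a)=n$, $A(b)=\zeta$ and
$N\ge n_+/4$. It satisfies
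\begin{gather}
A(t)=e^{-z\int_t^bN}\zeta-\int_t^be^{-z\int_t^uN}F(u)\,du,\label{voc}\\
\|A\|\le Cd,\qquad n-Cd^2\le N\le J,\qquad
\|\Delta X\|_\infty\le C(|\Delta n|+|\Delta\zeta|+\|\Delta F\|_2).\nonumber
\end{gather}
If $v>0$ is Lipschitz and $v'/v\le\min N-\kappa$ with $\kappa>0$, then
\begin{equation}
\|A/v\|\le C_\kappa\left(\|F/v\|_2+|\zeta|/v(b)\right).\label{wt}
\end{equation}
\end{lemma}

\begin{proof}
For continuous $N$ with values in $[n_+/4,J]$, define $A$ by \eqref{voc}. For
$u\ge t$ we have $e^{-\int_t^uN}v(u)/v(t)\le e^{-\kappa(u-t)}$. The Young and
Cauchy--Schwarz inequalities give \eqref{wt}, and $v=1$ gives $\|A\|\le Cd$.
Let $\tilde N$ solve the second equation in \eqref{dr} with this $A$ and
$\tilde N(a)=n$. Then $n-(1+2J)\|A\|_2^2\le\tilde N\le J$. Differences obey
\begin{equation}
\begin{aligned}
\Delta A'&=zN_1\Delta A+zA_2\Delta N+\Delta F,\\
\Delta\tilde N'&=-(\ep+2|A_1|^2)\Delta\tilde N-(1+2\tilde N_2)\Delta|A|^2 .
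\end{aligned}\label{dif}
\end{equation}
Hence $\|\Delta A\|\le C(d_0\|\Delta N\|_\infty+|\Delta\zeta|+\|\Delta F\|_2)$
and $\|\Delta\tilde N\|_\infty\le|\Delta n|+Cd_0\|\Delta A\|_2$. For small
$d_0$, the map $N\mapsto\tilde N$ is a contraction, and all claims follow.
\end{proof}

\subsection{The spike of the solitary laser}

For $F=0$, the amplitude $R=|A|$ satisfies
\[
R'=NR,\qquad N'=\ep(J-N)-(1+2N)R^2 .
\]
Let $(R_\ep,N_\ep)$ be the branch $R>0$ of the strong unstable manifold of
$(0,J)$, with $t=0$ at the first zero of $N_\ep$. Put $x_\ep=\ln R_\ep$. For
all real $s,\psi$, the pair $(e^{zx_\ep(t-s)+i\psi},N_\ep(t-s))$ solves
\eqref{dr} with $F=0$.

For $\ep=0$, the quantity $R^2+V(N)$ is conserved and $(R^2+N)'=-R^2$. Thus
$N_0$ decreases strictly from $J$ to $n_-$, and
\begin{equation}
R_0(0)^2=V(J),\qquad \int_{\mathbb R}R_0^2\,dt=J-n_- .\label{en}
\end{equation}
The local strong unstable manifold depends continuously on $\ep\ge0$. Hence
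$(R_\ep,N_\ep)\to(R_0,N_0)$ uniformly on every half-line $(-\infty,t]$.

\begin{lemma}\label{L2}
(a) $P:=\int_{\mathbb R}e^{z(x_0(t)-n_+t)}dt\ne0$.

(b) For $t\le0$, $ce^{Jt}\le R_\ep\le Ce^{Jt}$ and
$0\le J-N_\ep\le Ce^{2Jt}$.

(c) The function $H=x_\ep+\Lambda N_\ep$ has a zero $u_*$ with
$\ep u_*\to T_0$. On $[0,u_*+\Lambda/2]$,
\[
R_\ep(t)\le\max(Ce^{-ct},\ep),\qquad N_\ep\le n_++o(1).
\]
On $[u_*-\Lambda/2,u_*+\Lambda/2]$ we have $N_\ep=n_++o(1)$,
$|N_\ep'|\le C\ep$ and $H'=n_++o(1)$.
\end{lemma}

\begin{proof}
(a) The function $g=x_0-n_+t$ is strictly concave and tends linearly to
$-\infty$ at both ends. Let $\rho(u)$ be the length of
$\{g\ge\max g-u\}$. Then $\rho'$ is positive and decreasing, and
\[
P=e^{z\max g}\int_0^\infty e^{-i\alpha u}e^{-u}\rho'(u)\,du .
\]
For $\alpha=0$ the integral is positive. For $\alpha\ne0$ we use a classical
argument of Enestr\"om--Kakeya type. Splitting at the zeros of
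$\sin\alpha u$ writes its imaginary part as an alternating series whose terms
decrease strictly in modulus. Its sum is not zero.

(b) We have $N_\ep\ge J/2$ up to a time independent of $\ep$, so
$R_\ep\le Ce^{Jt/2}$ for $t\le0$. Also
$0\le J-N_\ep\le(1+2J)\int_{-\infty}^tR_\ep^2$. Thus $x_\ep'-J$ has a
uniformly bounded integral over $(-\infty,0]$, and both claims follow.

(c) Since $N_0(1)<0$ and $N_\ep'\le C\ep$, we have $N_\ep\le-c$ on
$[1,c/\ep]$. So $R_\ep\le Ce^{-ct}$ there, and $R_\ep$ falls to $\ep$ at a
time $u_1\le C\ln(1/\ep)$. For fixed $t>0$,
$N_\ep(u_1)-N_\ep(t)=O(\ep u_1+e^{-ct})$. Hence $N_\ep(u_1)\to n_-$.

While $R_\ep\le\ep$, we have $N_\ep'=\ep(J-N_\ep)+O(\ep^2)$. For bounded
$\ep t$ this gives
\[
N_\ep(t)=\bar n(\ep t)+o(1),\qquad
\ep x_\ep(t)=\int_0^{\ep t}\bar n\,d\tilde t+o(1).
\]
The amplitude cannot return to $\ep$ while $N_\ep<0$. Therefore its first
return time $u_2$ satisfies $\ep u_2\to T_0$. Now
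$H(u_2)=\Lambda(n_++o(1))$, and $H'=n_++o(1)$ on $[u_2-2\Lambda,u_2]$. This
gives a zero $u_*=u_2-\Lambda(1+o(1))$ and the stated bounds.
\end{proof}

From now on, $T=u_*+\Lambda$, so that $\ep T\to T_0$.

\subsection{Slow-fast analysis of one echo}

Define the weights and the transform
\[
w_r(t)=\eta^{3r/4}\min(e^{\mu t},e^{-\ep t})+\theta,\qquad
\mathcal LF=\int_{-\Lambda}^{\Lambda}e^{-zn_+t}F(t)\,dt .
\]
Note that $-\ep\le w_r'/w_r\le\mu$, and $w_r(t)\le2\theta$ for $|t|\ge L/20$.
A \emph{window} is an interval $[a,b]$ with $-a,b\in[L/3,L]$. An \emph{echo
of age} $r\in\{1,\dots,r_*\}$ is a continuous function $F$ on a window with
\begin{equation}
\|F/w_r\|_2\le1,\qquad|\mathcal LF|\ge\eta^{5r/4}.\label{echo}
\end{equation}
Let $\D=\{\zeta\in\mathbb C:|\zeta|\le(1+2/\sqrt J)\theta\}$. The laser can
answer an echo in two ways.

\begin{proposition}\label{P1}
Let $F$ be an echo of age $r$, and let $\nu\in[0,\theta]$ and $\zeta\in\D$.
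Equation~\eqref{dr} has two solutions with $N(a)=J-\nu$ and $A(b)=\zeta$,
each with an associated time $s$ and age $r'$. The \emph{waiting} solution
has $s=0$ and $r'=r$. The \emph{firing} solution has $|s+T|\le T/10$ and
$r'=0$. They have the following properties.
\begin{enumerate}
\item[(i)] Let $\bar s=0$ when waiting, and let $\bar s$ be any number with
$|\bar s-s|\le1$ when firing. Then
\[
\|A(\cdot+\bar s)/w_{r'}\|\le C,\qquad
|\mathcal LA(\cdot+\bar s)|\ge c\,\eta^{5r'/4}.
\]
\item[(ii)] When waiting, $\|A\|\le C\eta^{3r/4}$. When firing,
$|A(s)|^2\ge V(J)/2$ and $\|A\|_2^2=J-n_-+O(\eta^{3/2})$.
\item[(iii)] $A(a)\in\D$ and $J-N(b)\in[0,\theta]$.
\item[(iv)] For a fixed window, age and type of solution, and with
$B=e^{C/\ep}$,
\begin{align}
\|\Delta X\|_\infty+|\Delta s|&\le
B(|\Delta\nu|+|\Delta\zeta|+\|\Delta F\|_\infty),\label{lip1}\\
|\Delta A(a)|+|\Delta N(b)|&\le
\theta^{3/4}(|\Delta\nu|+|\Delta\zeta|)+C\|\Delta F\|_\infty.\label{lip2}
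\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=\eta^{3r/4}$. Then $\|F\|_2+|\zeta|\le2\delta$, and
\begin{equation}
\delta^3\le\eta\,|\mathcal LF|.\label{cub}
\end{equation}

\smallskip\noindent\emph{Part 1. Waiting.}
Apply Lemma~\ref{L1} on the whole window. This gives (ii), \eqref{lip1} and
$J-N=O(\delta^2)$. Since $\mu<J$, estimate \eqref{wt} applies with $v=w_r$
and gives the first half of (i). Multiply the field equation by $e^{-zn_+t}$
and integrate over $[-\Lambda,\Lambda]$. Because $|A|\le Cw_r$ and
$0<n_+<\mu$, the boundary terms are $o(1)$ and
$\int_{-\Lambda}^{\Lambda} e^{-n_+t}|A|\,dt\le C\delta$. Hence
\[
z(J-n_+)\mathcal LA=-\mathcal LF+O(\delta^3)+o(1).
\]
Together with \eqref{cub}, this gives the second half of (i).

\smallskip\noindent\emph{Part 2. Firing.}
The unknowns are the time $s$ and the phase $\psi$ of the spike. We encode
them by the real-affine bijection
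\[
(s,\psi)\mapsto\omega=i\psi-zn_+(s+T),
\]
and let $\omega$ range over the disc $|\omega-\log(-\mathcal LF)|\le1$. The
branch of the logarithm changes $\psi$ only by a multiple of $2\pi$. Since
$\eta^{5r_*/4}\le|\mathcal LF|\le C$, the quantity $s+T$ stays bounded as
$\ep\to0$. Put $a'=-T-2\Lambda$. We build the solution in three pieces.

\emph{Before the spike.} On $[a,a']$, apply Lemma~\ref{L1} with
$N(a)=J-\nu$ and $A(a')=e^{zx_\ep(a'-s)+i\psi}$. By Lemma~\ref{L2}(b), this
terminal value and its derivative in $\omega$ are negligible. So is
$\|F\|_{L^2(a,a')}$. Consequently $N(a')-N_\ep(a'-s)$ and its Lipschitz
constant in $\omega$ are negligible.

\emph{The spike and the slow passage.} On $[a',-\Lambda]$, continue this
solution forward. Write $A=e^{zx+i\chi}$ with real $x,\chi$, and put
$Y=(x,\chi,N)$. Then $Y'=f(Y)+g(t,Y)$, where
\[
f(Y)=\bigl(N,\,0,\,\ep(J-N)-(1+2N)e^{2x}\bigr),\qquad
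|g|+|D_Yg|\le C|F|e^{-x}.
\]
We compare $Y$ with the solution
$Y_*=(x_*,\psi,N_*)=(x_\ep(t-s),\psi,N_\ep(t-s))$ of $Y'=f(Y)$. Two estimates
are needed.

First, the forward transition matrices of $\xi'=Df(Y_*)\xi$ on
$[a',-\Lambda]$ are bounded by $\ep^{-C}$. Indeed, $e^{x_*}\le\ep$ outside
one interval of length $C\ln(1/\ep)$, and $|Df|\le C$ on that interval. The
two remaining intervals have length at most $C/\ep$. On them, the norm
$\ep|\xi_x|+|\xi_\chi|+|\xi_N|$ grows at a rate of at most $C\ep$.

Second, $\int_{a'}^{-\Lambda}|F|e^{-x_*}dt$ is negligible. At $t=-\Lambda$ we
have $t-s=u_*-(s+T)$, so Lemma~\ref{L2}(c) gives
$x_*(-\Lambda)=-(n_++o(1))\Lambda$. Moreover $x_*'\le n_++o(1)$ on
$[s,-\Lambda]$, while $x_*'\le J$ on $[a',s]$, whose length is at most
$3\Lambda=o(T)$. Thus $e^{-x_*(t)}\le e^{(n_++o(1))|t|}$ throughout. As
$\mu>n_+$, the integral is at most
$\|w_re^{-x_*}\|_{L^2(a',-\Lambda)}\le Ce^{-c\Lambda}$.

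As long as $|Y-Y_*|\le1$, variation of constants now bounds $|Y-Y_*|$ by a
negligible term plus $\ep^{-C}\sup|Y-Y_*|^2$. By continuity, $Y-Y_*$ is
negligible on the whole piece. The coefficients of the variational equations
along $Y$ and $Y_*$ therefore differ negligibly in $L^1$, and so their
transition matrices differ negligibly. By the chain rule, the Lipschitz
constant of $Y-Y_*$ in $\omega$ is negligible too.

Put $n=N(-\Lambda)$. By Lemma~\ref{L2}(c), $n=n_++o(1)$, its Lipschitz
constant in $\omega$ is $O(\ep)$, and
\begin{equation}
e^{zn\Lambda}A(-\Lambda)=e^{\omega+\mathcal E(\omega)}.\label{left}
\end{equation}
Here $\mathcal E=z[H(u_*-s-T)+n_+(s+T)]$ up to negligible terms. Both
$\mathcal E$ and its Lipschitz constant are $o(1)$.

\emph{The cancellation.} On $[-\Lambda,b]$, let $(A_+,N)$ be the solution from
Lemma~\ref{L1} with $N(-\Lambda)=n$ and $A_+(b)=\zeta$. It has
$N\ge3n_+/4$. On this interval $w_r\le2v$, where
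$v=\delta\min(e^{n_+t/2},1)$. Thus \eqref{wt} gives $\|A_+/v\|\le C$, and the
carrier equation gives
\[
-C\delta^2\min(e^{n_+t},1)\le N(t)-n\le C\ep(t+\Lambda).
\]
So $G(t)=\int_{-\Lambda}^t(N-n)$ satisfies
\[
-C\delta^2\bigl(1+\max(t,0)\bigr)\le G(t)\le C\ep(t+\Lambda)^2 .
\]
By \eqref{voc},
\[
Q:=e^{zn\Lambda}A_+(-\Lambda)
=e^{-z(nb+G(b))}\zeta-\int_{-\Lambda}^be^{-z(nt+G(t))}F(t)\,dt .
\]
The kernel is bounded by $Ce^{-nt}$ for $t\le0$ and by $Ce^{-n_+t/2}$ for
$t\ge0$. Its product with $w_r$ is therefore at most $C\delta e^{-c|t|}$. The
term with $\zeta$ and the range $t>\Lambda$ contribute $o(1)$. On
$[-\Lambda,\Lambda]$, omitting $G$ costs $O(\delta^3+\ep\Lambda^2)$, and
replacing $n$ by $n_+$ costs $o(1)$. Hence
\[
Q=-\mathcal LF+O(\delta^3)+o(1),
\]
and \eqref{cub} gives $|1+Q/\mathcal LF|\le1/4$. By Lemma~\ref{L1}, a change
of $n$ alters $nt+G(t)$ by at most $C(\Lambda+|t|)|\Delta n|$. So the
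Lipschitz constant of $Q$ in $\omega$ is $O(\ep\Lambda)=o(1)$.

\emph{Matching.} By \eqref{left}, the pieces join to a solution if
\begin{equation}
\omega=\log(-\mathcal LF)+\operatorname{Log}(-Q/\mathcal LF)-\mathcal E(\omega).
\label{match}
\end{equation}
The right-hand side maps our disc into the concentric disc of radius $1/2$,
with Lipschitz constant $o(1)$. Its fixed point defines the firing solution.

To prove (i), take $v=w_0(\cdot-\bar s)$. Since $0\le-\bar s\le C/\ep$ and
$w_0'/w_0\ge-\ep$, we have $w_r\le Cv$. On the first piece, $v'/v\le\mu$,
$N=J+o(1)$ and $|A(a')|\le Cv(a')$. On the last piece, $v$ decreases. On
both, \eqref{wt} gives $\|A/v\|\le C$. On the middle piece the same bound
follows from $|A|\le2R_\ep(\cdot-s)$ and Lemma~\ref{L2}(b),(c). Dominated
convergence gives
\[
\mathcal LA(\cdot+\bar s)=e^{i\psi+zn_+(\bar s-s)}P+o(1),
\]
and Lemma~\ref{L2}(a) completes (i). By \eqref{en},
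$|A(s)|^2=V(J)+o(1)$, and the three pieces contribute $o(1)$, $J-n_-+o(1)$
and $O(\delta^2)$ to $\|A\|_2^2$. This proves (ii).

The three pieces and the right-hand side of \eqref{match} are Lipschitz in
$(\omega,\nu,\zeta,F)$ with constants at most $e^{C/\ep}$. This follows from
Lemma~\ref{L1}, the bound on the transition matrices, and
$e^{-x}\le e^{C/\ep}$ on the middle piece. If two sets of data are within
$e^{-1/\ep}$ of each other, choose nearby branches of the logarithm. Each
fixed point then lies in both discs, and the contraction estimate gives
\eqref{lip1}. For more distant data, \eqref{lip1} holds because $X$ and $s+T$
are bounded.

\smallskip\noindent\emph{Part 3. The ends of the window.}
For both solutions, (i) gives $|A|\le C\theta$ when $|t|\ge L/10$. Thus
$N\ge J/2$ on $[a,-L/10]$. This interval has length at least $L/5$, and the
$L^2$ norm of $F$ on it is at most $2\theta$. Formula \eqref{voc} on this
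interval gives $|A(a)|\le2\theta/\sqrt J+C\theta e^{-JL/10}$. The carrier
equation on $[L/10,b]$ gives
$0\le J-N(b)\le Ce^{-\ep L/5}+C\theta^2/\ep\le\theta$. This proves (iii).

Integrate the first equation in \eqref{dif} backward over $[a,-L/10]$, and
the second forward over $[L/10,b]$. This gives
\[
|\Delta A(a)|+|\Delta N(b)|\le C\theta\ep^{-1}\|\Delta X\|_\infty
+C\|\Delta F\|_\infty .
\]
Since $CB\theta/\ep\le\theta^{3/4}$, estimate \eqref{lip2} follows from
\eqref{lip1}.
\end{proof}

\subsection{Closing the feedback loop}

Let $\ell=\tau/M\in[L,4L/3]$. We cut time into intervals $W_p=[t_p,t_{p+1}]$,
where $p=kM+j$ and $0\le j<M$. We call $k$ the round and $j$ the \emph{lane}.
Each $W_p$ carries a pulse with center $s_p$, age $r_p$ and displacement
\[
y_p=\bigl[s_p-(p+\tfrac12)\ell\bigr]/T .
\]
In the initial round $k=-1$ we set $t_p=p\ell$, $y_p=0$ and $r_p=0$. For
$p\ge0$ we set $t_p=s_{p-M}+\tau-\ell/2$, and measure local time in $W_p$
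from $s_{p-M}+\tau$. The two solutions of Proposition~\ref{P1} correspond to
two moves:
\begin{align*}
\text{wait:}&\quad y_p=y_{p-M},& r_p&=r_{p-M}+1;\\
\text{fire:}&\quad y_{p-M}-y_p\in[0.9,1.1],& r_p&=0 .
\end{align*}
We do not know the jumps exactly, and their errors accumulate. The moves must
therefore be chosen so that the pulses stay apart. A \emph{rule} selects the
firing lanes before each round, using the earlier displacements. It is
\emph{admissible} if, whatever jumps in $[0.9,1.1]$ occur, all ages stay below
$r_*$ and the displacements within each round differ by at most $5$.

\begin{proposition}\label{P2}
For every admissible rule, the LK system has a solution on $[0,\infty)$ that
waits or fires in each $W_p$, in the sense of Proposition~\ref{P1}, as the
rule demands. The derivative of the semiflow at its segment at time $t_l$
satisfies
\begin{equation}
\|D\Psi_{t_p-t_l}\|\ge q^{\,l-p}/(2B),\qquad q=\sqrt\theta,\quad 0\le l<p.
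\label{exp}
\end{equation}
\end{proposition}

\begin{proof}
We show the following by induction on $p\ge0$. The centers and ages with
index less than $p$ are fixed. There is a family $X^p(\cdot;\zeta)$,
$\zeta\in\D$, of continuous functions on $[-\tau,t_p]$ that solve the LK
system on $[0,t_p]$, with $A(t_p)=\zeta$ and $J-N(t_p)\in[0,\theta]$. On each
$W_l$, $l<p$, they satisfy (i) with center $s_l$ and age $r_l$. For $l\ge0$
they are the solutions from Proposition~\ref{P1} that the rule demands.
Finally,
\begin{equation}
|\Delta N(t_p)|\le|\Delta\zeta|,\qquad
\max_{W_l}|\Delta X|\le2Bq^{\,p-1-l}|\Delta\zeta|\quad(l<p).\label{cone}
\end{equation}
For $p=0$, take $N=J$ and
\[
A(t)=\sum_{l=-M}^{-1}U(t-s_l)+\zeta\max(1+t,0),\qquad
U(t)=e^{zn_+t}\max(1-|t|,0).
\]

Assume the claim for $p$. The endpoint $t_{p+1}$ is already known because
$M\ge2$. Admissibility gives $|t_{p+1}-t_p-\ell|\le7T$, so $W_p$ is a window
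in local time. Its drive is $F(t)=\eta e^{i\phi}A(t+s_{p-M})$. For all
earlier indices, $t_l-2T\le s_l-\ell/2\le t_l$. Thus $F$ is read from
$W_{p-M}$ and possibly from a final part of $W_{p-M-1}$ of length at most
$2T$. On that final part, (i) bounds the $L^2$ norm of $A$ by $C\theta$.

Put $r=r_{p-M}+1$. Since $w_r\ge\eta^{3/4}w_{r-1}$ and $w_r\ge\theta$, (i)
gives
\[
\|F/w_r\|_2\le C\eta^{1/4}\le1,\qquad
|\mathcal LF|\ge c\,\eta^{-1/4}\eta^{5r/4}\ge\eta^{5r/4}.
\]
So $F$ is an echo of age $r$ for every $\zeta\in\D$. By \eqref{cone},
$\|\Delta F\|_\infty\le2Bq|\Delta\zeta|$.

Fix $\zeta^+\in\D$. Apply Proposition~\ref{P1}, with the move that the rule
demands, to the drive $F$, the initial carrier density $N^p(t_p;\zeta)$ and
the terminal field $\zeta^+$. Consider the field of this solution at $t_p$ as
a function of $\zeta$. By (iii) and \eqref{lip2}, it maps $\D$ to $\D$ with
Lipschitz constant at most $\theta^{3/4}+CBq\le1/2$. Its fixed point
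$\zeta=\Pi_p(\zeta^+)$ has Lipschitz constant at most $2\theta^{3/4}\le q$.

At the fixed point, the new piece continues $X^p(\cdot;\zeta)$. This defines
$X^{p+1}(\cdot;\zeta^+)$, and \eqref{lip1}--\eqref{lip2} give \eqref{cone}
for $p+1$. As $\zeta^+$ ranges over $\D$, the time $s$ varies by at most
$CB\theta<1$. We set $s_p=s_{p-M}+\tau+s|_{\zeta^+=0}$. Then (i) holds with
this center for the whole family, which completes the induction.

The limits $\zeta_p=\lim_{l\to\infty}\Pi_p\circ\dots\circ\Pi_l(0)$ exist and
satisfy $\zeta_p=\Pi_p(\zeta_{p+1})$. The functions $X^p(\cdot;\zeta_p)$
therefore extend one another and define the required solution. By
\eqref{cone}, the segments of $X^p(\cdot;\zeta)$ and $X^p(\cdot;\zeta_p)$ at
time $t_l$ differ by at most $2Bq^{p-l}|\zeta-\zeta_p|$. At time $t_p$ they
differ by at least $|\zeta-\zeta_p|$. Letting $\zeta\to\zeta_p$ gives
\eqref{exp}.
\end{proof}

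\subsection{Proof of Theorem \ref{T1}}

Use the following rule: in round $k$, fire the $m_k$ lanes with the largest
displacements. We check that it is admissible. Put $M'=\lceil M/2\rceil$. Let
$\beta$ be the $M'$-th smallest displacement, and let $\gamma\le\beta$ be the
mean of the $M'$ smallest. We claim that every lane always satisfies
\begin{equation}
\beta-1.1\le y\le\gamma+3.\label{spread}
\end{equation}
This holds initially. Since $m_k\le M-M'$, a firing lane starts at or above
$\beta$. As $\beta$ never increases, the lower bound persists. In particular,
$\beta\le\gamma+1.1$.

In one round, $\gamma$ decreases by at most $1.1m_k/M'<0.8$. So the upper
bound persists for a firing lane, and for a waiting lane with
$y\le\beta+1.1\le\gamma+2.2$. If a waiting lane has $y>\beta+1.1$, then all
firing lanes stay above $\beta$, and $\gamma$ does not change. This proves
\eqref{spread}. The displacements in a round thus differ by at most $4.1$.

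While one lane waits, the mean displacement of all lanes can change by at
most $8.2$. By \eqref{mk}, any $10K^2$ consecutive rounds contain at least
$10M$ firings, which lower this mean by at least $9$. Hence all ages stay
below $r_*$, and the rule is admissible.

Apply Proposition~\ref{P2} to $(m_k)_{k\ge-k_0}$, numbering the rounds from
$-k_0$. Shift time so that round $0$ begins at $t=0$, and let $k_0\to\infty$.
The solutions and their derivatives are uniformly bounded. Along a diagonal
subsequence, they converge locally uniformly to a bounded entire solution,
the endpoints and spike times converge, and each age becomes constant. The
bounds (ii) pass to the limit. So does \eqref{exp} for $t_p-t_l>\tau$, since
the coefficients of the variational equations converge.

Put $\Theta_k=t_{kM}$. Then $\tau-1.1T\le\Theta_{k+1}-\Theta_k\le\tau$.
Statement (a) follows from (ii), and (b) follows by summing (ii) over a
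round. Under the hypothesis of (c), all windows in round $k$ wait and have
age at least $r$. So (c) also follows from (ii). \qed

\subsection{Proof of Theorem \ref{T2}}

\emph{Lyapunov exponents.} Windows have length at most $2L$. Thus \eqref{exp}
gives $\lambda\ge\ln(1/q)/(2L)=\ep^{3/2}/4$. By (ii), long-time averages of
$|A|^2$ are $O(\ep^3)$. Averaging the carrier equation shows that those of
$J-N$ are $O(\ep^2)$. The real $3\times3$ Jacobian of \eqref{dr} has trace
$2N-\ep-2|A|^2$. Liouville's formula gives $3\sigma\ge2J-O(\ep)$, so
$\sigma\ge J/2$.

\emph{Compactness and the upper bound.} Take $\ep\le1$ and $\eta\le1/4$. The
carrier equation is linear and contracting in $N$, so a bounded entire
solution has $-1/2\le N\le J$. With $S=\sup|A|^2$,
\[
(|A|^2+N)'=-|A|^2+2\operatorname{Re}(\bar AF)+\ep(J-N)
\le-(|A|^2+N)+J+2\eta S .
\]
Hence $S-1/2\le J+2\eta S$, and $S\le2J+1$. By the Arzel\`a--Ascoli theorem,
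$\mathcal A$ is compact. On this bounded range, the LK vector field has a
Lipschitz constant $\Gamma=\Gamma(\alpha,J)$ in the supremum norm.

Consider a family of such solutions with diameter at most $d$ on $[-\tau,t]$
and at most $d/2$ at time $t$. Its diameter $D$ on $[-\tau,t+1/(2\Gamma)]$
satisfies $D\le\max(d,d/2+D/2)$, so $D\le d$. Its values at time
$t+1/(2\Gamma)$ lie in a cube of side $d$ in $\mathbb R^3$. They can be split
into $64$ sets of diameter at most $d/2$. Iterating from a finite cover of
$\mathcal A$ gives $h_{\rm top}\le2\Gamma\ln64$.

\emph{The lower bound.} For each lane put $Z=y+k/2$, where $y$ is its
displacement before round $k$. In rounds $k\equiv0\pmod3$, prescribe the
moves of all $M$ lanes arbitrarily. In the other rounds, fire a lane exactly
when $Z>0$.

Waiting raises $Z$ by $0.5$, and firing lowers it by an amount in
$[0.4,0.6]$. A prescribed move therefore increases $|Z|$ by at most $0.6$.
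Each of the next two moves replaces $|Z|$ by at most $\max(|Z|-0.4,0.6)$. By
induction, $|Z|\le0.6$ before each prescribed move, and $|Z|\le1.2$ always.
In particular, no lane waits five times in a row. The rule is admissible.

For every prescription, the center $s_p$ lies within $1.2T$ of the fixed time
$s_p^0=(p+\frac12)\ell-(k+1)T/2$. The interval $[s_p^0-2T,s_p^0+2T]$ lies in
$W_p$. On it, $\max|A|$ is at least $\sqrt{V(J)/2}$ if $W_p$ fires, and at
most $\sqrt{V(J)/8}$ if it waits. The prescriptions for the first $3k_1$
rounds thus give $2^{Mk_1}$ solutions that are pairwise separated by
$\sqrt{V(J)/8}$ on $[0,3k_1\tau]$.

To obtain such solutions in $\mathcal A$, precede these rounds by $3k_0$
rounds with any fixed prescription. Shift time by $3k_0(\tau-T/2)$ and pass
to a limit $k_0\to\infty$ as above. The separation is preserved. Therefore
\[
h_{\rm top}\ge\frac{M\ln2}{3\tau}=\frac{\ln2}{3\ell}\ge\frac{\ln2}{4L}
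\ge\frac{\ep^3}{6}.
\]
This completes the proof. \qed

\section{Discussion}\label{sec:disc}

We have shown that the full LK system has chaotic solutions built from slow
passages along the off-state and fast spikes, the ingredients proposed by
Ruschel and Yanchuk \cite{RY}. They exist for every $\alpha$, every $J>0$,
every feedback phase and a whole half-line of delays, once $\eta$ and then
$\ep$ are small. Their envelope can follow any sequence satisfying
\eqref{mk}. Thus $\ep\tau<1/\eta$ is not necessary for the existence of
solutions with recurrent, irregular dropouts, and such solutions can be
strongly chaotic. The topological entropy neither decays nor grows as
$\tau\to\infty$, up to constant factors. This is a counterpart, for the LK
system, of the scaling that Farmer observed for metric entropy \cite{Farmer}.

The theorems concern existence and not attraction. They do not contradict the
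simulations of Ref.~\onlinecite{RY}, which sample the long-time behavior of
typical initial data. Our solutions spend most of their time near the
strongly unstable off-state. Their bright phases are sparse trains of spikes
with peak intensity of order $1/\ep$ and mean intensity of order $\ep^2$. We
have not computed $\eta_0$ or $\ep_0$, and the powers of $\ep$ are not
optimized.

The construction needs unused echoes to decay, so it does not cover the
weakly chaotic LFFs observed for $|J|<\eta$. A proof that these form a
chaotic attractor is not given here.

\end{document}
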